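\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{problem}{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\title[A discrete Hochstadt--Lieberman theorem]{A discrete Hochstadt--Lieberman theorem for perturbed Bessel operators with confining potentials}
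\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Hochstadt--Lieberman type recover a potential from one spectrum and from its values on an interval. We show that for the operator $-\frac{{\rm d}^2}{{\rm d}x^2}+\frac{l(l+1)}{x^2}+q$ on the half-line, with a confining potential, the interval can be replaced by a discrete set. If $q$ is smooth and increasing near infinity and grows like $x^\alpha$, then one spectrum and the values $q(x_j)$ determine $q$ whenever $x_{j+1}-x_j=O(x_j^{-\alpha/2-\varepsilon})$. The exponent $\alpha/2$ is optimal for every $\alpha>0$. For perturbations of the radial harmonic oscillator we find the exact threshold: uniqueness holds if $\limsup x_j(x_{j+1}-x_j)<\pi/2$, and $\pi/2$ cannot be increased. No norming constants are given, and no analyticity or smallness is assumed. The last result is a nonlinear counterpart of the Fourier uniqueness theorem of Kulikov, Nazarov and Sodin.
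\end{abstract}

\maketitle

\section{Introduction}

Fix $l\ge0$ and consider the differential expression
\begin{equation}\label{L}
\mathcal L_q:=-\frac{{\rm d}^2}{{\rm d}x^2}+Q(x),\qquad Q(x):=\frac{l(l+1)}{x^2}+q(x),\qquad x\in(0,\infty),
\end{equation}
where $q\in C[0,\infty)$ is real and $q(x)\to+\infty$. Let $H_q$ be the corresponding self-adjoint operator in $L^2(0,\infty)$, with the condition $f(x)=O(x^{l+1})$ at the origin when $l<\frac12$. Its spectrum is discrete and simple, and we write
$$\sigma(q)=\{\lambda_0<\lambda_1<\cdots\}.$$
For integer $l$, these are the energy levels with angular momentum $l$ of $-\Delta+q(|x|)$ in $\R^3$. Let $\phi(x,z)$ be the solution of $\mathcal L_qf=zf$ with $x^{-l-1}\phi(x,z)\to1$ as $x\to0$. The norming constants are
$$\tau_n(q):=\int_0^\infty\phi^2(x,\lambda_n)\dd x.$$

The eigenvalues and the norming constants together determine $q$; see \cite{GM,ET}. The eigenvalues alone leave an infinite-dimensional set of potentials; see \cite{MT,GS04,CK}. The Hochstadt--Lieberman theorem \cite{HL} shows that, on a finite interval, the missing data can be replaced by the potential on half of the interval. Optimal results for regular operators are due to Gesztesy and Simon \cite{GS00} and Horv\'ath \cite{Hor}. Confining potentials known on a half-line are treated in \cite{GS00,Kh}, and general singular operators in \cite{ET}. For Bessel operators, see \cite{DLL} and the recent paper of Xu, Yang, Bondarenko and Xia \cite{XYBX}, which contains the following result as a special case.

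\begin{oldthm}[\cite{XYBX}]
Let $l$ be a nonnegative integer, and consider $\mathcal L_q$ on $(0,1)$ with $q\in L^1(0,1)$ and the Dirichlet condition at $1$. The spectrum, the restriction of $q$ to $(0,\frac12)$, and $\lfloor l/2\rfloor$ norming constants determine $q$. Fewer norming constants do not.
\end{oldthm}

These works ask how little of the potential is needed in addition to one spectrum. In all of them the potential is known on an interval, and in the confining case on an unbounded one. We study a problem in which it is known on no interval.

\begin{problem}\label{ip}
Let $0<x_1<x_2<\cdots$ and $x_j\to\infty$. Given $\sigma(q)$ and $\{q(x_j)\}_{j\ge1}$, find $q$ on $(0,\infty)$.
\end{problem}

For $\alpha>0$, let $\cV_\alpha$ be the set of real $q\in C[0,\infty)$ such that, on some half-line $[x_0,\infty)$ with $x_0\ge1$, the function $Q$ is smooth and nondecreasing and satisfies
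\begin{equation}\label{class}
Q(x)\ge cx^\alpha,\qquad |Q^{(m)}(x)|\le C_mx^{\alpha+m\alpha/2},\quad m\ge0,
\end{equation}
with some $c>0$. The class contains $x^\alpha$, and its elements are arbitrary continuous functions on bounded intervals.

\begin{theorem}\label{T1}
Let $l\ge0$, $\alpha>0$, and $q_1,q_2\in\cV_\alpha$. Suppose that
\begin{equation}\label{gap1}
x_{j+1}-x_j=O\big(x_j^{-\alpha/2-\varepsilon}\big)\quad\text{for some }\varepsilon>0.
\end{equation}
If $\sigma(q_1)=\sigma(q_2)$ and $q_1(x_j)=q_2(x_j)$ for all $j$, then $q_1=q_2$ on $(0,\infty)$.
\end{theorem}

For example, one can take $x_j=j^\theta$ with $0<\theta<2/(\alpha+2)$. Any finite number of points may be discarded, so no information about $q$ is needed on any given bounded interval.

For the harmonic oscillator we find the exact density. Let $\cP$ be the set of real functions $p\in C^1[0,\infty)\cap C^\infty[1,\infty)$ with $p^{(m)}(x)=O(x^{-m})$ as $x\to\infty$ for all $m\ge0$.

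\begin{theorem}\label{T2}
Let $l\ge0$ and $q_i=x^2+p_i$ with $p_i\in\cP$, $i=1,2$. Suppose that
\begin{equation}\label{gap2}
\limsup_{j\to\infty}x_j(x_{j+1}-x_j)<\frac\pi2.
\end{equation}
If $\sigma(q_1)=\sigma(q_2)$ and $q_1(x_j)=q_2(x_j)$ for all $j$, then $q_1=q_2$ on $(0,\infty)$.
\end{theorem}

Thus $x_j=\sqrt{aj}$ is admissible for every $a<\pi$. The next theorem shows that the exponent in \eqref{gap1} and the constant in \eqref{gap2} are the best possible.

\begin{theorem}\label{T3}
Let $l\ge0$.

(1) For every $c>\pi/2$ there exist a nonzero $p\in\cP$ and a sequence $x_j\uparrow\infty$ such that
$$\sigma(x^2+p)=\sigma(x^2),\qquad p(x_j)=0,\qquad x_j(x_{j+1}-x_j)\to c.$$

(2) For every $\alpha>0$ there exist distinct $q_1,q_2\in\cV_\alpha$ and a sequence $x_j\uparrow\infty$ such that
$$\sigma(q_1)=\sigma(q_2),\qquad q_1(x_j)=q_2(x_j),\qquad x_{j+1}-x_j=O\big(x_j^{-\alpha/2}\log^4x_j\big).$$
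\end{theorem}

These results are related to Fourier uniqueness. For $l=0$, Mehler's formula shows that the infinitesimal isospectral deformations of $x^2$ are generated by the functions
$$h(x)=x\big(ae^{-ax^2}-a^{-1}e^{-x^2/a}\big),\qquad \re a>0.$$
Here $h(|x|)/|x|$ is an eigenfunction of a suitably normalized Fourier transform in $\R^4$. After rescaling, the points $\sqrt{\pi j}$ are the interpolation nodes of Radchenko and Viazovska \cite{RV}, and \eqref{gap2} is the supercriticality condition of Kulikov, Nazarov and Sodin \cite{KNS}; see also \cite{RS}. Related uniqueness theorems for Schr\"odinger evolutions appear in \cite{KR,JPR}. For large nonanalytic potentials, the difference $q_1-q_2$ is not a Fourier eigenfunction and need not be analytic. To our knowledge, Inverse Problem \ref{ip} has not been studied before.

Several tools are borrowed. The matrix $\Pi$ in Section \ref{S2} comes from the method of spectral mappings \cite{FY}. The use of Wirtinger's inequality between consecutive zeros is taken from \cite{KNS}. The connection between such uniqueness problems and the Klein--Gordon equation is due to \cite{HM,BHMRV}. The stepwise improvement of a Gaussian decay rate is in the spirit of \cite{EKPV}.

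\begin{remark}
We do not settle the case of equality in \eqref{gap2}, and we do not find the critical constant for $\alpha\ne2$. The potentials in Theorem \ref{T3} (2) are smoothed staircases comparable to $x^\alpha$. Hence for $\alpha\neq2$ optimality is proved for the class $\cV_\alpha$, and not for perturbations of $x^\alpha$ itself.
\end{remark}

In Section \ref{S2} we expand $q_1-q_2$ in products of eigenfunctions and estimate the coefficients. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. Appendix \ref{A} collects the estimates for the direct problem.

\section{Comparison of two isospectral operators}\label{S2}

A function is called \emph{rapidly decreasing} if it is $O(x^{-N})$ for every $N$, and likewise for sequences. Throughout this section we assume that
$$q_1,q_2\in\cV_\alpha,\qquad\sigma(q_1)=\sigma(q_2)=:\sigma,\qquad h:=q_1-q_2\ \text{is rapidly decreasing}.$$
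After adding a common constant, we may suppose that $q_i\ge1$. Put
$$z=k^2,\qquad k_n:=\sqrt{\lambda_n},\qquad\eta(x):=\int_x^\infty|h(t)|\dd t.$$
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We write $\mathbf f=(f,f')^{\rm T}$ and $W(f,g)=fg'-f'g$. The normalized eigenfunctions of $H_{q_1}$ and $H_{q_2}$ are
$$u_n:=\tau_n(q_1)^{-1/2}\phi_1(\cdot,\lambda_n),\qquad v_n:=\tau_n(q_2)^{-1/2}\phi_2(\cdot,\lambda_n).$$

For $z\notin\sigma$, let $\psi_i(x,z)$ be the solution that is square integrable at infinity and satisfies $W(\psi_i,\phi_i)=1$. The Green function of $H_{q_i}$ is $G_i(x,y)=\phi_i(x)\psi_i(y)$ for $x\le y$. Hence the principal part of $\psi_i$ at $\lambda_n$ is $\phi_i(x,\lambda_n)/(\tau_n(q_i)(\lambda_n-z))$. Define the following functions of $(x,z)$:
\begin{equation}\label{wr}
\begin{aligned}
A&:=W(\psi_2,\phi_1),&\qquad F&:=W(\phi_2,\phi_1)=\int_0^xh\phi_1\phi_2\dd t,\\
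B&:=W(\psi_1,\phi_2),& E&:=W(\psi_2,\psi_1)=-\int_x^\infty h\psi_1\psi_2\dd t.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{exp}
\bphi_1=A\bphi_2-F\bpsi_2,\qquad\bpsi_1=E\bphi_2+B\bpsi_2.
\end{equation}
Consider the $2\times2$ matrix
\begin{equation}\label{Pi}
\begin{aligned}
\Pi(x,z)&:=(\bphi_1-\bphi_2)\otimes\bpsi_2-(\bpsi_1-\bpsi_2)\otimes\bphi_2\\
&\phantom{:}=(A-1)\bphi_2\otimes\bpsi_2-(B-1)\bpsi_2\otimes\bphi_2-F\bpsi_2\otimes\bpsi_2-E\bphi_2\otimes\bphi_2.
\end{aligned}
\end{equation}
It is meromorphic in $z$, and its principal part at $\lambda_n$ is
\begin{equation}\label{res}
\frac{c_n\,\bu_n(x)\otimes\bv_n(x)}{\lambda_n-z},\qquad c_n:=\sqrt{\frac{\tau_n(q_1)}{\tau_n(q_2)}}-\sqrt{\frac{\tau_n(q_2)}{\tau_n(q_1)}}.
\end{equation}

To estimate $\Pi$, let $H_x^+$ be the operator whose potential is $q_1$ on $(0,x)$ and $q_2$ on $(x,\infty)$. Let $H_x^-$ be the operator with the roles reversed. Their Green functions satisfy
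\begin{equation}\label{hyb}
\begin{aligned}
\phi_1(t)\psi_2(y)&=A(x)G_x^+(t,y),&&t\le x\le y,\\
\phi_2(y)\psi_1(t)&=B(x)G_x^-(y,t),&&y\le x\le t.
\end{aligned}
\end{equation}
Since $A(0+)=B(0+)=1$, $A'=h\phi_1\psi_2$ and $B'=-h\phi_2\psi_1$, it follows that
\begin{equation}\label{logA}
\frac{A'}A=h(x)G_x^+(x,x),\qquad\frac{B'}B=-h(x)G_x^-(x,x).
\end{equation}
Insert the integrals \eqref{wr} into \eqref{Pi}. By \eqref{hyb}, the last two terms become integrals of $h$ against products of two Green functions, multiplied by $A$ or $B$. The entries other than $\Pi_{11}$ also contain derivatives. By Lemma \ref{A2} (3), each derivative costs a factor $C|k|$, provided that $|k|\ge1$ and $Q_1,Q_2\le|k|^2$ on $[x-1,x+1]$.

We shall often use the following observation. On the circle $|z|=r$ one has $|z^2-r^2|=2r|\im z|$. Hence an entire function $f$ satisfies
\begin{equation}\label{circ}
\max_{|z|\le r/2}|f(z)|\le\frac3r\max_{|z|=r}|f(z)\im z|.
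\end{equation}

\begin{lemma}\label{L1}
As $x\to\infty$, one has $A\to1$, $B\to1$ and $E\to0$, locally uniformly in $\C\setminus\sigma$.
\end{lemma}

\begin{proof}
The claim for $E$ follows from \eqref{wr}. We treat $A$; the proof for $B$ is the same. Since $\|H_x^+-H_{q_1}\|\le\sup_{t\ge x}|h(t)|$, the eigenvalues $\lambda_n(x)$ of $H_x^+$ tend to $\lambda_n$. By \eqref{logA} and Lemma \ref{A2}, $A(x,\cdot)$ converges locally uniformly in $\C\setminus\sigma$ to a function $A_\infty$ without zeros.

For large $x$, the function $A(x,z)(z-\lambda_n)/(z-\lambda_n(x))$ is holomorphic and zero-free in a fixed disc centered at $\lambda_n$. By Hurwitz's theorem, $A_\infty=e^f$ with $f$ entire. Now \eqref{logA} and Lemma \ref{A2} (2) give $|f(z)|\le C+C|z|^{1/2}/|\im z|$. They also give $A_\infty(z)\to1$ as $z\to-\infty$. By \eqref{circ}, $f$ is bounded, so $A_\infty\equiv1$.
\end{proof}

The next lemma says that the tail of $h$ controls the coefficients $c_n$, up to an exponentially small error.

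\begin{lemma}\label{L2}
Let $0<\delta<1/\alpha$ and $L_n:=\lambda_n^{1/\alpha-\delta}$. Then
\begin{equation}\label{cn}
|c_n|\le C\lambda_n^\kappa\big(\eta(L_n)+e^{-k_nL_n}\big).
\end{equation}
In particular, $\{c_n\}$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Let $n$ be large. Put $L=L_n$, $M=\lceil k_nL\rceil$ and $\omega=\eta(L)+e^{-M}$, and define
$$f(k):=F(L,k^2)\Big(\frac{\sin w}w\Big)^M,\qquad w:=\frac{20(k-k_n)}{k_n}.$$
By Lemma \ref{A1} (1), $f$ has exponential type at most $23L$. Since $L^{\alpha/2}=o(k_n)$, the same lemma gives $|F(L,k^2)|\le e^M$ for real $k$. Therefore $|f(k)|\le e^{-M}$ for real $k$ with $|k-k_n|\ge k_n/2$.

At an eigenvalue, $F(x,\lambda_m)\to0$ as $x\to\infty$, so
$$F(L,\lambda_m)=-\int_L^\infty h(t)\phi_1(t,\lambda_m)\phi_2(t,\lambda_m)\dd t.$$
Lemma \ref{A1} (2) gives $|f(k_m)|\le C\lambda_n^\kappa\eta(L)$ for $k_m\le2k_n$. By Lemma \ref{A1} (3), every point of $[k_n/2,3k_n/2]$ lies within $C\lambda_n^{-1/\alpha}=o(1/L)$ of some $k_m$. Bernstein's inequality $\sup_\R|f'|\le23L\sup_\R|f|$ now yields
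$$\sup_\R|f|\le C\lambda_n^\kappa\omega+\tfrac12\sup_\R|f|.$$
Consequently $|f(k)|\le C\lambda_n^\kappa\omega e^{23L|\im k|}$ in the whole plane.

By Lemma \ref{A1} (3), we can fix $\kappa_1>1/\alpha$ so that $r:=\lambda_n^{-\kappa_1}$ is less than half the distance from $\lambda_n$ to the other eigenvalues. On the circle $|z-\lambda_n|=r$ we obtain $|F(L,z)|\le C\lambda_n^\kappa\omega$. Since $\sup_{t\ge L}|h(t)|<r/2$, this circle is at distance at least $r/2$ from the spectra of $H_x^\pm$ for all $x\ge L$. Thus $G_2$ and $G_x^\pm$ are $O(\lambda_n^\kappa)$ on it. Lemma \ref{L1} and \eqref{logA} give
$$|A(L,z)-1|+|B(L,z)-1|\le C\lambda_n^\kappa\eta(L).$$
Next, for large $|z|$, \eqref{near0} gives
\begin{equation}\label{psi}
|\psi_i(x,z)|=\frac{|G_i(|z|^{-1},x)|}{|\phi_i(|z|^{-1},z)|}\le C|z|^{l+1}|G_i(|z|^{-1},x)|,
\end{equation}
so $|\bpsi_2(L,z)|\le C\lambda_n^\kappa$ on the circle. Hence all four terms in \eqref{Pi} are $O(\lambda_n^\kappa\omega)$ at $x=L$. Integrating over the circle, we get $|c_n||\bu_n(L)||\bv_n(L)|\le C\lambda_n^\kappa\omega$. The lower bound in Lemma \ref{A1} (2) gives \eqref{cn}.
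\end{proof}

\begin{lemma}\label{L3}
For $x>0$,
\begin{equation}\label{R}
R(x):=\sum_{n\ge0}c_nu_n(x)v_n(x)=\frac12\int_0^xh(t)\dd t.
\end{equation}
On $[x_0,\infty)$ the series may be differentiated term by term, and $R$ and all its derivatives are rapidly decreasing.
\end{lemma}

\begin{proof}
The last sentence follows from Lemmas \ref{L2} and \ref{A1} (2) and the differential equation. Fix $x>0$. By \eqref{res}, the function
$$f(z):=\Pi_{11}(x,z)-\sum_n\frac{c_nu_n(x)v_n(x)}{\lambda_n-z}$$
is entire. Since $\Pi_{11}=\phi_1\psi_2-\psi_1\phi_2$, it has order at most $\frac12$ by \eqref{psi}, \eqref{circ} and Lemmas \ref{A1} and \ref{A2}.

Let $z\to\infty$ along the imaginary axis, with $\im k>0$. For each operator considered, the standard asymptotic relation $-2ikG(t,t)\to1$ holds at every $t>0$. By \eqref{logA}, Lemma \ref{A2} (2) and dominated convergence,
$$A-1=\frac{\int_0^xh+o(1)}{-2ik},\qquad B-1=\frac{\int_0^xh+o(1)}{2ik}.$$
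Also, $F\psi_2^2$ and $E\phi_2^2$ are $O(|k|^{-3})$ by \eqref{hyb} and Lemma \ref{A2} (2). Hence
$$zf(z)\to R(x)-\frac12\int_0^xh.$$
The Phragm\'en--Lindel\"of principle gives $f\equiv0$, which proves \eqref{R}.
\end{proof}

\begin{lemma}\label{L4}
If $F(x,z)\to0$ as $x\to\infty$, locally uniformly in $z$, then $h=0$.
\end{lemma}

\begin{proof}
Fix $n$. Let $\theta(x,z)$ solve $\mathcal L_{q_2}\theta=z\theta$, with initial values at $x_0$ that are independent of $z$ and chosen so that $W(\theta,\phi_2)\ne0$ at $z=\lambda_n$. By \eqref{exp} and Lemma \ref{L1},
$$W(\theta,\phi_1)(x)\to W(\theta,\phi_2),\qquad W(\theta,\psi_1)(x)\to W(\theta,\psi_2)\qquad(x\to\infty),$$
uniformly on a small circle around $\lambda_n$. The first relation then holds at $z=\lambda_n$ as well. Taking residues in the second gives $\tau_n(q_1)=\tau_n(q_2)$. Thus all $c_n$ vanish, and $h=0$ by \eqref{R}.
\end{proof}

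\section{Proof of Theorem \ref{T1}}\label{S3}

The idea is to find points near which $h$ behaves like a function with frequencies at most $x^{\alpha/2+3\varepsilon/4}$. Such a function cannot have zeros as dense as \eqref{gap1} requires. We use the elementary inequality
\begin{equation}\label{rolle}
\max_I|f|\le|I|^m\max_I|f^{(m)}|,
\end{equation}
valid when $f$ has $m$ zeros in the interval $I$.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{class}, \eqref{gap1} and \eqref{rolle}, $h(x)=O(x^{\alpha-m\varepsilon})$ for every $m$. Thus Section \ref{S2} applies. Put $\gamma:=1+\alpha/2+\varepsilon/4$.

\textbf{Step 1. Very fast decay implies $h=0$.} Suppose that $e^{x^\gamma}h(x)$ is bounded. By Lemma \ref{A1} (1), $F(x,k^2)$ converges as $x\to\infty$ to an entire function of $k$ of order at most $\gamma/(\gamma-1)<1+2/\alpha$. The limit vanishes at every $k_n$. By Lemma \ref{A1} (3), there are at least $cr^{1+2/\alpha}$ such points in $[0,r]$ for large $r$. So the limit is identically zero, and $h=0$ by Lemma \ref{L4}.

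We assume from now on that $e^{x^\gamma}h(x)$ is unbounded, and derive a contradiction. Below, $m$ is a large integer and $N$ is much larger than $m$. The constants $C$ may depend on $m$ and $N$, but $\kappa$ does not.

\textbf{Step 2. The choice of a point.} For $a\ge1$, let $L$ be a maximum point of
$$e^{\min(x,a)^\gamma}(1+x)^N|h(x)|.$$
The maximum tends to infinity with $a$, and hence so does $L$. Put
$$\mu:=|h(L)|,\qquad b:=L^{\alpha/2+\varepsilon/2},\qquad\Lambda:=L^{\alpha/2+3\varepsilon/4}.$$
For large $a$, the logarithmic derivative of the weight is at most $b$ on $[0,L]$. Therefore
\begin{equation}\label{sel}
\mu\ge e^{-2L^\gamma},\qquad|h(x)|\le\mu e^{b(L-x)}\ \ (x\le L),\qquad|h(x)|\le C\mu(L/x)^N\ \ (x\ge L).
\end{equation}
Note also that $L\mu\to0$.

Let $x\in I:=[L-1/b,L+1/b]$ and $\im k=b$. Then $\eta(x)\le CL\mu$. By Lemma \ref{L1}, \eqref{logA} and Lemma \ref{A2} (2), we have $|A-1|+|B-1|\le CL\mu$. The same Green function bound, together with \eqref{hyb} and \eqref{sel}, gives
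$$|E\bphi_2\otimes\bphi_2|\le C|k|^2\eta(x),\qquad|F\bpsi_2\otimes\bpsi_2|\le C|k|^2\int_0^x|h(t)|e^{-b(x-t)}\dd t\le C|k|^2L\mu.$$
Hence
\begin{equation}\label{Pib}
|\Pi(x,k^2)|\le C|k|^2L\mu,\qquad x\in I,\quad\im k=b.
\end{equation}

\textbf{Step 3. The moments.} We claim that
\begin{equation}\label{mom}
\Big|\sum_n\lambda_n^jc_n\bu_n(x)\otimes\bv_n(x)\Big|\le C\Lambda^{2j+\kappa}\mu,\qquad x\in I,\quad0\le j\le m+1.
\end{equation}
Introduce the even entire function
$$\chi(k):=\Big(\int_\R e^{-\cosh\xi}\dd\xi\Big)^{-1}\int_{(k-2\Lambda)/b}^{(k+2\Lambda)/b}e^{-\cosh\xi}\dd\xi.$$
For $|\im\xi|\le1$ one has $\re\cosh\xi\ge\frac12\cosh\re\xi$. Thus, in the strip $|\im k|\le b$,
$$|\chi(k)|\le C,\qquad|\chi(k)|\le C\exp\big(-\tfrac14e^{|\re k|/(3b)}\big)\quad\text{if }|\re k|\ge3\Lambda.$$
On the real axis $0<\chi<1$. Since $\Lambda/b=L^{\varepsilon/4}$, the first bound in \eqref{sel} gives $1-\chi(k)\le\mu$ for $0\le k\le\Lambda$.

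Apply the residue theorem to $\chi(\sqrt z)z^j\Pi(x,z)$ inside the parabola $\im\sqrt z=b$. The contour can be closed along $\re k=(k_n+k_{n+1})/2$ with $n\to\infty$. Indeed, for fixed $x$ one has $\Pi=O(e^{C|k|})$ there, by \eqref{psi} and Lemmas \ref{A1} and \ref{A2}. From \eqref{res} and \eqref{Pib} we obtain
$$\Big|\sum_n\chi(k_n)\lambda_n^jc_n\bu_n\otimes\bv_n\Big|\le CL\Lambda^{2j+4}\mu.$$

It remains to bound the same sum with $1-\chi$ in place of $\chi$. By Lemma \ref{A1}, the terms with $k_n\le\Lambda$ contribute at most $C\Lambda^{2j+\kappa}\mu$. For the other terms, fix $\delta>0$ in Lemma \ref{L2} so that
$$1+\delta':=(1/\alpha-\delta)(\alpha+3\varepsilon/2)>1.$$
If $k_n>\Lambda$, then $L_n\ge L^{1+\delta'}$. Since $\Lambda L=L^{\gamma+\varepsilon/2}$, \eqref{sel} gives
$$\eta(L_n)\le C\mu L_n^{1-N\delta'/(1+\delta')},\qquad e^{-k_nL_n}\le\mu e^{-k_n}.$$
By \eqref{cn} and Lemma \ref{A1}, these terms contribute at most $C\mu$, provided that $N$ is large in terms of $m$. This proves \eqref{mom}.

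\textbf{Step 4. The contradiction.} Differentiate \eqref{R} $m+1$ times, and eliminate second derivatives of $u_n$ and $v_n$ by the differential equations. This expresses $h^{(m)}$ as a linear combination of entries of the matrices in \eqref{mom}. By \eqref{class}, $|Q_i^{(r)}|\le C\Lambda^{r+2}$ on $I$. Hence the coefficients of the $j$th matrix are $O(\Lambda^{m+1-2j})$, and
$$\max_I|h^{(m)}|\le C\Lambda^{m+1+\kappa}\mu.$$
By \eqref{gap1}, some subinterval of $I$ of length $O(L^{-\alpha/2-\varepsilon})$ contains $L$ and $m$ zeros of $h$. Now \eqref{rolle} yields
$$\mu\le CL^{-m\varepsilon/4}\Lambda^{1+\kappa}\mu.$$
We choose $m$ large, then $N$, and let $a\to\infty$. Since $\mu>0$, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Under the assumptions of Theorem \ref{T2}, we have $q_i\in\cV_2$, and $h=p_1-p_2$ is rapidly decreasing by \eqref{gap2} and \eqref{rolle}. Thus Section \ref{S2} applies. The theorem is a consequence of Propositions \ref{P1} and \ref{P2}. The first is an analogue of Hardy's uncertainty principle and does not involve the points $x_j$.

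\begin{proposition}\label{P1}
If $h(x)=O(e^{-\beta x^2})$ with $\beta>1$, then $h=0$.
\end{proposition}

\begin{proof}
For $x\ge1$ we have $|\phi_i''|\le\omega^2|\phi_i|$ with $\omega=(x^2+|z|+C)^{1/2}$. Gronwall's inequality for $\omega|\phi_i|+|\phi_i'|$ gives
$$|\phi_i(x,z)|\le C_\delta\exp\big((1+\delta)x^2/2+C_\delta|z|\big)\quad\text{for every }\delta>0.$$
So $F(x,z)$ converges, as $x\to\infty$, to an entire function $F_\infty$ of exponential type. It vanishes at the points $\lambda_n=4n+O(1)$.

Now let $z=iy$ with $y\ge1$, and let $\omega=(x^2-iy)^{1/2}$ with $\re\omega>0$. The functions $f_\pm=\phi_i'\pm\omega\phi_i$ satisfy
$$f_\pm'=\pm\omega f_\pm+(Q_i-x^2\pm\omega')\phi_i.$$
Since $|\omega|\ge x$ and $|\omega'|\le1$, the logarithmic derivative of $|f_+|+|f_-|$ is at most $\re\omega+C/x$ for $x\ge1$. Hence
$$|F_\infty(\pm iy)|\le Ce^{C\sqrt y}\int_0^\infty(1+x)^C\exp\big(-(\beta-1)x^2+yI(x/\sqrt y)\big)\dd x,$$
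where
$$I(\xi):=2\int_0^\xi\big(\re\sqrt{t^2-i}-t\big)\dd t.$$
The function $I$ is strictly increasing, and direct integration gives $I(\infty)=\pi/4$. Therefore $\sup_\xi\big(I(\xi)-(\beta-1)\xi^2/2\big)<\pi/4$, and $|F_\infty(iy)|\le Ce^{c|y|}$ on $\R$ with some $c<\pi/4$.

If $F_\infty\not\equiv0$, Carleman's formula in the right half-plane \cite[Chapter 1]{Boas} gives
$$\frac14\log r+O(1)=\sum_{\lambda_n<r}\Big(\frac1{\lambda_n}-\frac{\lambda_n}{r^2}\Big)\le\frac c\pi\log r+O(1),$$
which is impossible. So $F_\infty\equiv0$, and Lemma \ref{L4} applies.
\end{proof}

\begin{proposition}\label{P2}
Under the assumptions of Theorem \ref{T2}, $h(x)=O(e^{-\beta x^2})$ for some $\beta>1$.
\end{proposition}

\begin{proof}
We realize $h$ through the boundary values of a solution of a Klein--Gordon equation, and prove a Carleman estimate for that equation.

\textbf{Step 1. The equation.} For $0<y<x$ and $x\ge2$, put
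$$K(x,y):=\sum_nc_nu_n(x)v_n(y).$$
Then $K_{xx}-K_{yy}=(Q_1(x)-Q_2(y))K$ and $K(x,x)=R(x)$. Introduce
$$t:=\frac{x^2+y^2}2,\qquad s:=xy,\qquad D:=x^2-y^2=2\sqrt{t^2-s^2}.$$
In these variables $0<s<t$, and the equation becomes
\begin{equation}\label{KG}
\mathcal M_lK=PK,\qquad\mathcal M_l:=\partial_t^2-\partial_s^2+\frac{l(l+1)}{s^2}-1,\qquad P:=\frac{p_1(x)-p_2(y)}D.
\end{equation}

The boundary value of $K$ is $R$, whereas our hypothesis concerns $R'$. We therefore apply the Lorentz boost $Z:=s\partial_t+t\partial_s=\frac12(y\partial_x+x\partial_y)$. Write $K=s^{l+1}K_0$ and set
$$U:=s^{l+1}ZK_0=ZK-(l+1)\frac tsK.$$
The field $Z$ commutes with $\partial_t^2-\partial_s^2$, and $Z(s^{-1}f_s)=s^{-1}(Zf)_s-s^{-2}Zf$. Hence the map $K\mapsto U$ intertwines $\mathcal M_l$ with $\mathcal M_{l+1}$, and
\begin{equation}\label{KGU}
\mathcal M_{l+1}U=PU+(ZP)K.
\end{equation}
On the diagonal $s=t=x^2$, \eqref{R} gives
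\begin{equation}\label{trace}
U=t\frac{{\rm d}R}{{\rm d}t}-(l+1)R,\qquad t\frac{{\rm d}R}{{\rm d}t}=\frac{xh(x)}4.
\end{equation}

The function $\tilde v_n=y^{-l-1}v_n$ satisfies
$$\frac{\tilde v_n'(y)}y=\int_0^1\xi^{2l+2}\big((q_2-\lambda_n)\tilde v_n\big)(\xi y)\dd\xi.$$
By Lemmas \ref{L2} and \ref{A1}, it follows that $U=s^{l+2}U_0$, where $K_0$, $U_0$ and their first derivatives in $x,y$ are rapidly decreasing in $x$, uniformly for $0\le y\le x$. For $y\ge1$ the same holds for all derivatives. For $y>0$, $K$ is of class $C^3$.

Write $P=h(x)/D+P_0$ with $P_0=(p_2(x)-p_2(y))/D$. Since $ZD=0$,
$$ZP=\frac{yh'(x)}{2D}+\frac{yp_2'(x)-xp_2'(y)}{2D}.$$
Considering $y\le x/2$ and $y\ge x/2$ separately, we get $|P_0|\le C/t$ and $|ZP_0|\le C/s$. As $h$ and $h'$ are rapidly decreasing,
\begin{equation}\label{src}
|\mathcal M_{l+1}U|\le C\big(t^{-1}+t^{-4}D^{-1}\big)\Big(|U|+\frac ts|K|\Big).
\end{equation}

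\textbf{Step 2. The weights.} Put $t_j=x_j^2$ for $j\geq1$. By \eqref{gap2} there is $\varepsilon>0$ with $t_{j+1}-t_j\le\pi/(1+\varepsilon)$ for large $j$. Fix $\gamma\in(0,\frac1{10})$ and $\beta_1<1$ such that
\begin{equation}\label{par}
(1-3\gamma)(1+\varepsilon)^2>1+\gamma,\qquad\beta_1(1+\gamma)>1.
\end{equation}
We shall choose a small $\delta$, then a large $N_0$, and then a large $t_*\in\{t_j\}$. For $0\le\beta\le\beta_1-\delta$ and $N\ge1$, define
$$\Theta:=\vartheta(\rho),\qquad\rho:=t+\frac{\gamma s^2}t,\qquad\vartheta(\rho):=\beta\rho+N_0\log\rho+N\log\Big(1+\frac{\delta\rho}N\Big).$$
We work in the domain
$$\Omega:=\{t>t_*,\ 0<s<s_*(t)\},\qquad s_*(t):=t-e^{-20t}.$$
The thin layer is removed because $D^{-1}$ is not square integrable up to the diagonal. We shall use that
\begin{equation}\label{Dint}
\int_0^{s_*(t)}D^{-2}\dd s\le C.
\end{equation}
Put $b:=\vartheta'/t$ and $c_1:=(1-\beta_1^2)/2$. For large $t_*$, uniformly in $N$ and $\beta$,
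\begin{equation}\label{th}
\frac{N_0}{2t}\le\vartheta'\le\sqrt{1-c_1},\qquad|\vartheta''|\le\min\Big(b,\frac{2\delta}t\Big),\qquad|\vartheta'''|\le\frac{2b}t.
\end{equation}

Set $V:=e^\Theta U$ and $f:=e^\Theta\mathcal M_{l+1}U$. On the diagonal, set $g:=e^\Theta xh/4$ and $r:=e^\Theta R$. These are functions of $t$, and $\|\cdot\|$ denotes the norm in $L^2((t_*,\infty),\vartheta'{\rm d}t)$. Define
$$\mathcal N:=\iint_\Omega b\big(|\nabla V|^2+V^2+s^{-2}V^2\big)\dd t\dd s+\|g\|^2+\|g'\|^2,$$
where $\nabla=(\partial_t,\partial_s)$. In Steps 3--5 we prove the following statement.
\begin{equation}\label{claim}
\parbox{0.82\textwidth}{If $\mathcal N$ is finite for every $N$, then it is bounded by a constant independent of $N$.}
\end{equation}
Increasing $N$ multiplies $e^\Theta$ by a power of $t$ at infinity. So under this hypothesis all integrals below converge absolutely.

\textbf{Step 3. The interior terms.} Write $\ip{\nabla f_1}{\nabla f_2}=\partial_tf_1\partial_tf_2-\partial_sf_1\partial_sf_2$ and $\Box=\partial_t^2-\partial_s^2$. Put
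$$Y:=\Theta_t\partial_t-\Theta_s\partial_s,\qquad\nu:=(l+1)(l+2),\qquad m:=\ip{\nabla\Theta}{\nabla\Theta}-1+\frac\nu{s^2}.$$
Then $\Box V+mV=2YV+(\Box\Theta)V+f$. Let $a:=\frac12\Box\Theta+\gamma_1b$, with a constant $\gamma_1$ to be chosen, and let $\mathcal Q:=\ip{\nabla V}{\nabla V}-mV^2$. Consider the vector field
$$\cF^t:=V_t(YV+aV)-\tfrac12\Theta_t\mathcal Q,\qquad\cF^s:=-V_s(YV+aV)+\tfrac12\Theta_s\mathcal Q.$$
Differentiation gives
\begin{equation}\label{div}
\begin{aligned}
\operatorname{div}\cF={}&\big(2YV+(\Box\Theta)V+f\big)(YV+aV)+\mathcal H(V)\\
&+\tfrac12(Ym)V^2+\gamma_1b\,\mathcal Q+V\ip{\nabla a}{\nabla V},
\end{aligned}
\end{equation}
where $\mathcal H(V):=\Theta_{tt}V_t^2-2\Theta_{ts}V_tV_s+\Theta_{ss}V_s^2$.

Let $\theta=s/t$, so that $\rho_t=1-\gamma\theta^2$ and $\rho_s=2\gamma\theta$. Then $0<\ip{\nabla\rho}{\nabla\rho}\le1$. Write $Y=\vartheta'Y_0$. We have
\begin{align*}
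\mathcal H(V)&=\vartheta''(Y_0V)^2+2\gamma b(V_s+\theta V_t)^2,\\
\tfrac12Ym&=\mathcal H(\Theta)+2\gamma\nu bs^{-2}\ge-2\delta b+2\gamma\nu bs^{-2},\\
\mathcal Q&\ge-V_s^2+c_1V^2-\nu s^{-2}V^2.
\end{align*}
By \eqref{th}, $|\Box\Theta|+|a|\le Cb$ and $|\nabla a|\le Cb/t$. Hence the first term in \eqref{div} is at least
$$(YV)^2-C(f^2+b^2V^2)\ge\tfrac12N_0b(Y_0V)^2-Cf^2-Cbt^{-1}V^2.$$
The linear forms $Y_0V$ and $V_s+\theta V_t$ have determinant $1+\gamma\theta^2$. So there is an absolute constant $C_0\ge1$ with
$$|\nabla V|^2\le C_0\big((Y_0V)^2+(V_s+\theta V_t)^2\big).$$
Take $\gamma_1=\gamma/C_0$ and $\delta=\gamma_1c_1/4$. For $N_0\ge8$ and large $t_*$, these estimates give
\begin{equation}\label{bulk}
\operatorname{div}\cF\ge c\,b\big(|\nabla V|^2+V^2+s^{-2}V^2\big)-Cf^2,
\end{equation}
where $c>0$ and $C$ do not depend on $N$, $N_0$ or $\beta$.

\textbf{Step 4. The source term.} Parametrize the hyperbolas $D={\rm const}$ by $t=\frac D2\cosh\xi$ and $s=\frac D2\sinh\xi$, so that $Z=\partial_\xi$. We have
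$$(\sinh^{2l+2}\xi\,\coth\xi)'\ge(2l+1)\sinh^{2l+2}\xi\,\coth^2\xi.$$
Multiply by $K_0^2$ and integrate by parts over $(\xi_0,\infty)$. This gives
$$\int_{\xi_0}^\infty(t/s)^2K^2\dd\xi\le2\int_{\xi_0}^\infty(t/s)|KU|\dd\xi,\qquad\text{so}\qquad\int_{\xi_0}^\infty(t/s)^2K^2\dd\xi\le4\int_{\xi_0}^\infty U^2\dd\xi.$$
By superposition in $\xi_0$, the last inequality holds with any nonnegative nondecreasing weight.

The weight $\mathbf 1_\Omega e^{2\Theta}(t^{-2}+t^{-8}D^{-2})$ is nondecreasing along the hyperbolas. Indeed, $Z\Theta\ge\vartheta's\ge4Z\log t$. Moreover, for $t>t_*$ the condition $s<s_*(t)$ is automatic if $s\le\frac1{20}$, and $Z\log\big((t-s)e^{20t}\big)=20s-1$ is positive otherwise. Thus \eqref{src} implies
$$\iint_\Omega f^2\le C\iint_\Omega(t^{-2}+t^{-8}D^{-2})V^2.$$
Since $V(t,0)=0$, we have $\sup_sV^2\le t\int_0^{s_*}V_s^2\dd s$. Using \eqref{Dint} and $b\ge N_0/(2t^2)$, we obtain
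\begin{equation}\label{abs}
\iint_\Omega f^2\le\frac C{N_0}\iint_\Omega b\,(V^2+V_s^2).
\end{equation}
For large $N_0$, this is absorbed by \eqref{bulk}.

\textbf{Step 5. The boundary terms.} Integrate \eqref{div} over $\Omega\cap\{t<T\}$. There is no flux through $s=0$, since $V=O(s^{l+2})$ and $\nabla V=O(s^{l+1})$. The flux through $t=T$ tends to zero along a sequence $T\to\infty$. The flux through $t=t_*$ is bounded uniformly in $N$. Hence
\begin{equation}\label{green}
\iint_\Omega\operatorname{div}\cF+\int_{t_*}^\infty\big(s_*'\cF^t-\cF^s\big)\big|_{s=s_*(t)}\dd t\le C.
\end{equation}
With $V_\pm=V_t\pm V_s$ and $\Theta_\pm=\Theta_t\pm\Theta_s$, we have
$$\cF^t\mp\cF^s=\tfrac12\Theta_\mp V_\pm^2+\tfrac12\Theta_\pm mV^2+aVV_\pm.$$
The boundary integrand in \eqref{green} equals
$$\tfrac12(s_*'+1)(\cF^t-\cF^s)+\tfrac12(s_*'-1)(\cF^t+\cF^s).$$
Here $s_*'-1=20e^{-20t}$ and $e^{2\Theta}\le Ce^{4t}$. Completing the square gives $\cF^t+\cF^s\ge-CV^2$, so the second summand is at least $-Ce^{-t}$.

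The first summand involves only $U$ and $U_t+U_s=(U_x+U_y)/(x+y)$, which are Lipschitz functions of $(x,y)$ near the diagonal. On $s=s_*(t)$ we have $x-y=\sqrt2e^{-10t}$. So, with an error $O(e^{-t})$, this summand may be replaced by the value of $\cF^t-\cF^s$ at $s=t$. There
$$\Theta_+=(1+\gamma)\vartheta',\qquad\Theta_-=(1-3\gamma)\vartheta',\qquad m\ge-1.$$
By \eqref{trace}, $V(t,t)=w(t):=g-(l+1)r$, and $V_+=w'$. Thus the boundary integral in \eqref{green} is at least
\begin{equation}\label{bd}
\tfrac12(1-3\gamma)\|w'\|^2-\tfrac12(1+\gamma)\|w\|^2-Ct_*^{-1}\|w\|\|w'\|-C.
\end{equation}

We now use the zeros of $h$. The function $g$ vanishes at every $t_j$, and $\vartheta'$ changes by a factor $1+O(1/t_*)$ on each $[t_j,t_{j+1}]$. Wirtinger's inequality on these intervals gives
\begin{equation}\label{wirt}
\|g'\|\ge(1+\varepsilon)(1-C/t_*)\|g\|.
\end{equation}
On the diagonal, $t^{-N_0}\vartheta'e^{2\Theta}$ is nondecreasing. Hardy's inequality
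$$\int_T^\infty t^{N_0}R^2\dd t\le\frac4{(N_0+1)^2}\int_T^\infty t^{N_0}\Big(t\frac{{\rm d}R}{{\rm d}t}\Big)^2\dd t$$
and superposition in $T$ give $\|r\|\le2\|g\|/N_0$. Since $r'=(1+\gamma)\vartheta'r+g/t$, we obtain
$$\|w-g\|+\|w'-g'\|\le C(N_0^{-1}+t_*^{-1})\|g\|.$$
By \eqref{par} and \eqref{wirt}, the expression \eqref{bd} is at least $c(\|g\|^2+\|g'\|^2)-C$ when $N_0$ and $t_*$ are large. Together with \eqref{bulk}, \eqref{abs} and \eqref{green}, this proves \eqref{claim}.

\textbf{Step 6. The iteration.} For $\beta=0$, the weight $e^\Theta$ grows polynomially. The hypothesis of \eqref{claim} then follows from Step 1 and \eqref{Dint}, because $|\nabla U|\le Cx(|U_x|+|U_y|)/D$.

Suppose that the hypothesis holds for some $\beta\le\beta_1-\delta$. Letting $N\to\infty$ and using Fatou's lemma, we find that $\mathcal N<\infty$ for the weight $\vartheta=(\beta+\delta)\rho+N_0\log\rho$. The hypothesis therefore holds for every value below $\beta+\delta$. After finitely many steps we reach the weight $\vartheta=\beta_1\rho+N_0\log\rho$. For this weight $g\in H^1(t_*,\infty)$, so $g$ is bounded. Since $\rho=(1+\gamma)x^2$ on the diagonal,
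$$h(x)=O\big(e^{-\beta_1(1+\gamma)x^2}\big),$$
and $\beta_1(1+\gamma)>1$ by \eqref{par}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Both examples come from the double commutation method \cite{GT}, in the following form. Let $v_n$ be the normalized eigenfunctions of $H_q$. If finitely many numbers $t_n>-1$ are given, then the potential
$$q-2\frac{{\rm d}^2}{{\rm d}x^2}\log\det\Big(\delta_{nm}+t_n\int_0^xv_nv_m\Big)$$
has the same spectrum as $q$.

\begin{lemma}\label{L5}
Let $q\in\cV_\alpha$, and let $\{a_n\}$ be a real rapidly decreasing sequence with $\sum|a_n|\le\frac12$. Define
$$w(x):=\big(|a_n|^{1/2}v_n(x)\big)_n\in\ell^2,\qquad S:=\operatorname{diag}(\operatorname{sgn}a_n),\qquad M(x):=S\int_x^\infty w\otimes w,$$
and $\tilde R:=\ip{(I-M)^{-1}Sw}w_{\ell^2}$. Then $\sigma(q-2\tilde R')=\sigma(q)$. All derivatives of $\tilde R$ are rapidly decreasing. With $m(x):=\int_x^\infty|w|^2$, one has
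\begin{equation}\label{err}
\Big|\tilde R-\sum a_nv_n^2\Big|\le2|w|^2m,\qquad\Big|\tilde R'-\sum a_n(v_n^2)'\Big|\le C\big(|w|^4+|w||w'|m\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|M\|\le m\le\frac12$ and $M'=-Sw\otimes w$, which gives \eqref{err}. The decay follows from Lemma \ref{A1}. If only finitely many $a_n$ are nonzero, then $\tilde R=(\log\det(I-M))'$, and the quoted result applies with $t_n=a_n/(1-a_n)$. In general, the potentials obtained by truncating $\{a_n\}$ converge uniformly, by Lemma \ref{A1}. Hence their eigenvalues converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $q=x^2$ and $\nu=l+\frac12$. The eigenfunctions are Laguerre functions, and the Hille--Hardy formula \cite[Section 5.1]{Sz} gives
\begin{equation}\label{HH}
\sum_n\zeta^nv_n^2(x)=\frac{2x\,\zeta^{-\nu/2}}{1-\zeta}\exp\Big(-\frac{1+\zeta}{1-\zeta}x^2\Big)I_\nu\Big(\frac{2\sqrt\zeta\,x^2}{1-\zeta}\Big),\qquad|\zeta|<1.
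\end{equation}
Choose $r\in(0,1)$ with $\omega:=2\sqrt r/(1+r)=\pi/(2c)$. Apply Lemma \ref{L5} with $a_n=\frac12(1-r)(-r)^n$, and put $p:=-2\tilde R'$. Near the origin, $\tilde R$ is $x^{2l+2}$ times a $C^2$ function. Hence $p\in\cP$.

Set
$$\beta:=\frac{1-r}{1+r},\qquad\beta':=\frac{1-\sqrt r}{1+\sqrt r}.$$
Formula \eqref{HH} with $\zeta=-r$ shows that $\sum a_nv_n^2$ is a positive multiple of $xe^{-\beta x^2}J_\nu(\omega x^2)$. With $\zeta=r$, it gives $|w|^2=O(e^{-\beta'x^2})$. Using $(v_n')^2=\frac12(v_n^2)''+(\lambda_n-Q)v_n^2$ and differentiating \eqref{HH} in $x$ and $\zeta$, we also get $|w'|^2=O(x^2e^{-\beta'x^2})$.

Now $2\beta'>\beta$, because $2(1+r)>(1+\sqrt r)^2$. So \eqref{err} and the asymptotics of $J_\nu$ yield
$$p(x)=C_1xe^{-\beta x^2}\big(\cos(\omega x^2+\theta_0)+o(1)\big),\qquad C_1\ne0.$$
Thus $p\ne0$, and $p$ has zeros $x_j$ with $x_{j+1}^2-x_j^2\to\pi/\omega=2c$.

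(2) Let $\varsigma$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose a continuous $q$ such that, for $x\ge2$,
$$Q(x)=1-\frac1x+\sum_{k\ge1}\big(2^{k\alpha}-2^{(k-1)\alpha}\big)\,\varsigma\big(2^{k\alpha/2}(x-2^k)\big).$$
Then $q\in\cV_\alpha$, $Q'\ge x^{-2}$, and $Q=2^{k\alpha}-1/x$ on $[2^k+2^{-k\alpha/2},2^{k+1}]$.

By Lemma \ref{A1} (3), for all $k\ge k_*$ there is an eigenvalue $\lambda_{n_k}$ in the middle third of $(2^{k\alpha},2^{(k+1)\alpha})$. Take $k_*$ large. Apply Lemma \ref{L5} with $a_{n_k}=e^{-k^3}$ for $k\ge k_*$ and $a_n=0$ otherwise. Since $\tilde R''=o(x^{-2})$, the potential $q-2\tilde R'$ belongs to $\cV_\alpha$.

Put $I_k:=[2^k+k^42^{-k\alpha/2},2^{k+1}]$. For $i<k$, we have $Q-\lambda_{n_i}\ge c2^{k\alpha}$ to the right of $2^k+2^{-k\alpha/2}$. Hence $v_{n_i}^2$ and its tail integral are $O(2^{\kappa k}e^{-ck^4})$ on $I_k$. By \eqref{err} and Lemma \ref{A1} (2),
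$$\tilde R=e^{-k^3}\big(v_{n_k}^2+O(e^{-k^2})\big)\quad\text{on }I_k.$$

By Sturm's comparison theorem, every subinterval of $I_k$ of length $C2^{-k\alpha/2}$ contains a zero of $v=v_{n_k}$. The function $v^2+(v')^2/(\lambda_{n_k}-Q)$ is nondecreasing on $[2,2^{k+1}]$. By Lemma \ref{A1} (2), it is therefore at least $2^{-\kappa k}$ there. So $\max v^2\ge2^{-\kappa k}$ between consecutive zeros of $v$ in $I_k$. It follows that $\tilde R$ is not constant and has a critical point between any two such zeros. The critical points chosen in this way have gaps $O(x^{-\alpha/2}\log^4x)$. We take $q_1=q-2\tilde R'$ and $q_2=q$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}\label{A}

\begin{lemma}\label{A1}
Let $q\in\cV_\alpha$ and $q\ge1$. Let $u_n$ be the normalized eigenfunctions and $k_n=\sqrt{\lambda_n}$. There are constants $C,\kappa>0$ with the following properties.

(1) $|\bphi(x,k^2)|\le C\exp(|\im k|x+Cx^{1+\alpha/2})$ for all $x>0$ and $k\in\C$.

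(2) $\tau_n+\tau_n^{-1}\le C\lambda_n^\kappa$ and $|\bu_n(x)|\le C\lambda_n^\kappa\min\{1,\exp(C\lambda_n^{1/\alpha}-x)\}$. If $x\ge x_0$ and $Q(x)\le\lambda_n/2$, then $|\bu_n(x)|\ge C^{-1}\lambda_n^{-\kappa}$.

(3) $C^{-1}\lambda_n^{-\kappa}\le k_{n+1}-k_n\le C\lambda_n^{-1/\alpha}$.
\end{lemma}

\begin{proof}
On $(0,x_0]$ we use the comparison with Bessel functions in \cite[Lemma 2.2]{KST}. It gives
$$|\phi(x,k^2)|\le C\Big(\frac x{1+|k|x}\Big)^{l+1}e^{|\im k|x},\qquad|\phi'(x,k^2)|\le Ce^{|\im k|x},$$
and, for large $|z|$ and large real $\lambda$,
\begin{equation}\label{near0}
|\phi(|z|^{-1},z)|\asymp|z|^{-l-1},\qquad\phi'(x_0,\lambda)^2+\lambda\phi(x_0,\lambda)^2\asymp\lambda^{-l}.
\end{equation}

(1) For $x>x_0$, apply Gronwall's inequality on $[x_0,x]$. If $|k|\le x^{\alpha/2}$, apply it to $x^{\alpha/2}|\phi|+|\phi'|$. Otherwise apply it to $|\phi'+ik\phi|+|\phi'-ik\phi|$.

(2) Let $y$ be a real solution of $\mathcal L_qy=\lambda y$ with $\lambda$ large. Put $\cE=(y')^2+(\lambda-Q)y^2$, so that $\cE'=-Q'y^2\le0$ on $[x_0,\infty)$. Thus $|y'|^2\le\cE(x_0)$ as long as $Q\le\lambda$, and this region ends at a point of size $O(\lambda^{1/\alpha})$. As long as $Q\le\lambda/2$, we have $\cE'\ge-2Q'\cE/\lambda$, and hence $\cE\ge\cE(x_0)/e$.

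If $y$ is square integrable at infinity, then $|y|$ is convex and decreasing where $Q>\lambda$. It decays at least like $e^{-x}$ where $Q\ge\lambda+1$. Together with \eqref{near0}, these facts give (2).

(3) Take $d=c\lambda^{1/\alpha}$ with $Q(2d)\le\lambda/2$. Fix a nonzero $\chi\in C_0^\infty(1,2)$ and put $f(x)=\chi(x/d)y(x)$. The bounds on $\cE$ give
$$\|(H_q-\lambda)f\|\le C\sqrt\lambda\,d^{-1}\|f\|.$$
Thus $\operatorname{dist}(\lambda,\sigma(q))\le C\lambda^{1/2-1/\alpha}$, which is the upper bound.

For the lower bound, consider the Pr\"ufer angles at $x_0$ of $\phi$ and of the solution $y$ that is square integrable at infinity. The absolute values of their derivatives with respect to $\lambda$ are
$$\frac{\int_0^{x_0}\phi^2}{|\bphi(x_0)|^2}\qquad\text{and}\qquad\frac{\int_{x_0}^\infty y^2}{|\mathbf y(x_0)|^2}.$$
Both are $O(\lambda^\kappa)$ by the estimates above. The difference of the two angles changes by $\pi$ between consecutive eigenvalues.
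\end{proof}

\begin{lemma}\label{A2}
Let $q\ge0$ be locally bounded on $[0,\infty)$, and let $G(x,y)$ be the Green function of $H_q$ at $z=k^2\ne0$.

(1) $|G(x,y)|\le|k|^{-1}+|k|/d$, where $d=\operatorname{dist}(z,\sigma(q))$.

(2) If $b=\im k>0$, then $|G(x,y)|\le4b^{-1}e^{-b|x-y|/2}$.

(3) If $f$ solves $\mathcal L_qf=k^2f$ on an interval of length $1/|k|$ on which $Q\le|k|^2$, then $\max|f'|\le C|k|\max|f|$ on that interval.
\end{lemma}

\begin{proof}
Since $Q\ge0$, comparison with the free operator gives
\begin{equation}\label{free}
0\le G(x,y;-a^2)\le\frac{e^{-a|x-y|}}{2a},\qquad a>0.
\end{equation}
Take $a=|k|$. The spectral theorem and the Cauchy--Schwarz inequality give
$$|G(x,y;z)|\le\frac1{2|k|}\sup_{\lambda\in\sigma(q)}\frac{\lambda+|z|}{|\lambda-z|}\le\frac1{2|k|}\Big(1+\frac{2|z|}d\Big),$$
which implies (1).

Since $d\ge|k|\im k$, it follows that $|G|\le2/\im k$. In the half-plane $\im k\ge b/2$, the function $G(x,y;k^2)e^{-ik|x-y|}$ is therefore of exponential type. It is bounded by $4b^{-1}e^{b|x-y|/2}$ on the boundary line and, by \eqref{free}, on the imaginary axis. The Phragm\'en--Lindel\"of principle in the two quadrants gives (2).

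Finally, (3) follows from $|f''|\le2|k|^2|f|$ and Taylor's formula.
\end{proof}

\end{document}
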